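\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Non-exotic Wormholes with Positive Gravitational Coupling in $f(Q,T)$ Gravity under Non-commutative Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the model $f(Q,T)=Q+\lambda Q^2+\eta T$, with $\lambda<0$ and $-8\pi<\eta<4\pi$, has traversable wormholes whose energy density is exactly the Gaussian or the Lorentzian distribution of non-commutative geometry and whose matter obeys the null and weak energy conditions everywhere. They exist however small $|\lambda|$ is, provided the smeared mass is large enough. The solutions are smooth across the throat and geodesically complete. They have two asymptotically flat ends of positive mass, satisfy the connection equation as well as the metric equations, and have $|f_Q-1|\le 1/4$. For $\eta\le0$ the strong energy condition also holds, and in the Lorentzian case so does the dominant one. The same theorem covers every $F(Q)+\eta T$ with $F(0)=0$, $F'(0)=1$ and $F''(0)<0$, and at $\eta=0$ it gives wormholes supported by a Maxwell field alone. For the connection used here we also show that no such wormhole exists if $\lambda\ge0$ or if the redshift function is constant. Finally, we find that the deflection angle diverges at a photon sphere outside the throat.
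\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A traversable wormhole joins two asymptotic regions through a throat. In General Relativity (GR), the flaring out of the throat forces the matter to violate the null energy condition (NEC) \cite{MT}. Modified gravity can shift this burden to the geometry, as happens in dilatonic Gauss-Bonnet theory \cite{KKK}. The most useful examples are those in which gravity remains attractive and the theory stays close to GR.

In symmetric teleparallel gravity the connection is flat and torsion-free, and the action is built from the non-metricity scalar $Q$. Its non-linear extension is $f(Q)$ gravity \cite{BHK}, and a coupling to the trace $T$ of the energy-momentum tensor gives $f(Q,T)$ gravity \cite{Xu,Loo}. In these theories the connection has its own field equation, whose role in spherical symmetry was clarified in \cite{DFHK,DTPC}.

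Non-commutative geometry suggests replacing a point mass by a Gaussian or Lorentzian distribution of width $\sqrt\Theta$ \cite{NSS,NM}. Tayde, Hassan and Sahoo \cite{THS} used these sources in $f(Q,T)$ gravity with a constant redshift function. They found shape functions in closed form for $\alpha Q+\beta T$ and numerically for $Q+\lambda Q^2+\eta T$. The NEC was violated in every case, and the connection equation was not imposed. Later work treated the linear model with a conformal symmetry \cite{Conf} and localized the NEC violation in GR \cite{Batic}. An earlier survey at constant redshift had found no wormholes for $f=Q+\lambda Q^2$ \cite{BPTR}.

Teleparallel wormholes that respect the NEC everywhere are known, but they come at a cost. In torsion gravity, B\"ohmer, Harko and Lobo \cite{BHL} obtained them with vanishing torsion scalar and a negative gravitational coupling. They also noticed that a negative quadratic term allows the NEC to hold near the throat. The non-exotic solutions classified by Banerjee \textit{et al.} \cite{BTIM} require a trace coupling strong enough to reverse the sign of the effective source. The closest result is that of Ayuso, Bouhmadi-L\'opez, Chen and Dialektopoulos \cite{ABCD}, who solved the metric and connection equations of $f(Q)$ gravity on the Ellis-Bronnikov metric. Their solutions obeying the NEC have either a constant $Q$ or an $f_{QQ}$ that diverges at finite $Q$. As we recall in Sec.~\ref{sec2}, the first option requires $f_Q\le0$.

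Here we show that none of these concessions is needed. We fix a regular Lagrangian, arbitrarily close to that of GR, and a source that obeys the energy conditions. We then prove that the full field equations have a global wormhole solution with $f_Q$ close to one. The construction was suggested by that of Maldacena, Milekhin and Popov \cite{MMP}, in which Casimir energy turns a near-extremal horizon into a long throat. In our case the classical $Q^2$ term plays that role.

The paper is arranged as follows. Section~\ref{sec2} sets up the geometry and the field equations. Section~\ref{sec3} proves the existence theorem for a general function of $Q$. Section~\ref{sec4} applies it to the quadratic model with the two distributions and shows which hypotheses are necessary. Lensing is discussed in Sec.~\ref{sec5}, and we conclude in Sec.~\ref{sec6}.

\section{Wormhole geometry and field equations in $f(Q,T)$ gravity}\label{sec2}

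We use the signature $(-,+,+,+)$ and a radial coordinate $\sigma\in\mathbb R$ that covers both sides of the throat:
\begin{equation}\label{metric}
ds^2=-e^{2\phi(\sigma)}dt^2+r(\sigma)^2\left(d\sigma^2+d\theta^2+\sin^2\theta\,d\Phi^2\right).
\end{equation}
A dot denotes $d/d\sigma$, and we write
\begin{equation}
x=\dot r/r,\qquad y=1-x,\qquad s=\dot\phi .
\end{equation}
The Morris-Thorne shape function is $b=r(1-x^2)$. A throat is a point where $x=0$, and the flare-out condition $b'(r_0)<1$ is equivalent to $\dot x>0$ there. Traversability also requires $\phi$ to be finite, and asymptotic flatness requires $r\to\infty$, $x\to\pm1$ and $s\to0$ as $\sigma\to\pm\infty$.

The action is
\begin{equation}
\mathcal S=\int\left[\frac{f(Q,T)}{16\pi}+\mathcal L_m\right]\sqrt{-g}\,d^4x,\qquad f(Q,T)=F(Q)+\eta T .
\end{equation}
With $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$, $Q_\alpha=Q_{\alpha\mu}{}^\mu$ and $\tilde Q_\alpha=Q^\mu{}_{\mu\alpha}$, the superpotential and the non-metricity scalar are
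\begin{equation}
P^\alpha{}_{\mu\nu}=\tfrac14\left[-Q^\alpha{}_{\mu\nu}+2Q_{(\mu}{}^\alpha{}_{\nu)}+(Q^\alpha-\tilde Q^\alpha)g_{\mu\nu}-\delta^\alpha_{(\mu}Q_{\nu)}\right],\qquad Q=Q_{\alpha\mu\nu}P^{\alpha\mu\nu}.
\end{equation}
The matter is an anisotropic fluid without hypermomentum, $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t)$, with mean pressure $\bar p=(p_r+2p_t)/3$. Put $\chi=f_Q=F'(Q)$ and $A=8\pi+\eta$. The metric and connection equations are
\begin{align}
E_{\mu\nu}\equiv\chi G_{\mu\nu}+\tfrac12(Q\chi-F)g_{\mu\nu}+2P^\alpha{}_{\mu\nu}\partial_\alpha\chi&=A\,T_{\mu\nu}+\tfrac{\eta}{2}(\rho-5\bar p)\,g_{\mu\nu},\label{fe}\\
\nabla_\mu\nabla_\nu\left(\sqrt{-g}\,\chi P^{\mu\nu}{}_\alpha\right)&=0.\label{ce}
\end{align}
The left side of \eqref{fe} is the standard covariant form \cite{DFHK}. The right side collects the matter terms of the component equations of \cite{THS}, where $T=\rho-3\bar p$. Our $\lambda$ and $\eta$ therefore have the same meaning as in that paper.

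We choose the connection whose coefficients vanish in the coordinates $(t,X^i)$, where $X^i=e^\sigma n^i$ and $n^i(\theta,\Phi)$ is the unit radial vector. It is flat, torsion-free, static, spherically symmetric and smooth on the whole spacetime. This branch of connections was singled out in \cite{DFHK,DTPC}, and we now check its properties directly.

In these coordinates $g_{ij}=e^{2\omega}\delta_{ij}$, with $e^\omega=re^{-\sigma}$ and $\dot\omega=-y$. Writing $v_i=\partial_i(\omega+\phi)$, one finds
\begin{equation}\label{P}
P^i{}_{tt}=g_{tt}\,\partial^i\omega,\qquad P^i{}_{tj}=0,\qquad P^i{}_{jk}=\tfrac12v^ig_{jk}-\tfrac14\left(\delta^i_jv_k+\delta^i_kv_j\right),
\end{equation}
and hence
\begin{equation}\label{Q}
Q=\frac{2y(y-2s)}{r^2}.
\end{equation}
The $t$ component of \eqref{ce} vanishes trivially. Its $k$ component is $\frac14\partial_i(\partial_kY_i-\partial_iY_k)$, where $Y_i=\sqrt{-g}\,\chi e^{-2\omega}v_i$. Since $Y_i$ is a spherically symmetric radial field, it has no curl. Thus \emph{the connection equation holds identically}. By \eqref{P}, the off-diagonal components of $E_{\mu\nu}$ vanish too.

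The choice is essentially forced among connections with affine coordinates $(t,e^{\psi(\sigma)}n^i)$, $\dot\psi\neq0$. For these, the reduced Lagrangian of \cite{DTPC} gives the connection equation as $re^\phi\dot\chi\,(1-\dot\psi^{-2})=\text{const}$. If $\chi$ has the same limit at both ends, then $\dot\chi$ vanishes somewhere and the constant is zero. So $\dot\psi=\pm1$, unless $\chi$ is constant on some interval. The equations of \cite{THS} correspond instead to $\psi=\ln r$. That connection degenerates at the throat, where its scalar has a pole, $Q\simeq[r_0(r-r_0)]^{-1}$.

The orthonormal components of the Einstein tensor of \eqref{metric} are
\[
r^2G_t=1-x^2-2\dot x,\qquad r^2G_r=x^2-1+2xs,\qquad r^2G_\theta=\dot s+s^2+\dot x .
\]
By \eqref{P}, the term $2P^\alpha{}_{\mu\nu}\partial_\alpha\chi$ adds $2y\dot\chi$, $0$ and $(s-y)\dot\chi$ to the respective components of $r^2E_{\mu\nu}$. In terms of
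\begin{equation}
z=\chi y,\qquad q=\chi s,\qquad U=\tfrac12r^2(F-Q\chi),
\end{equation}
the three components are therefore given by
\begin{align}
-r^2E_r&=W\equiv\chi(1-x^2)-2qx+U,\label{e1}\\
r^2(E_t+E_r)&=2(\dot z+qx),\label{e2}\\
r^2(E_t+E_r+2E_\theta)&=2\left[\dot q+q(x+s)-U\right].\label{e3}
\end{align}
We shall need one identity. Write $W=2(z-q)-z(z-2q)/\chi+U$ and use $\dot U=2xU-y(y-2s)\dot\chi$. On differentiating, the terms in $\dot\chi$ cancel and we obtain
\begin{equation}\label{bianchi}
\dot W=2(x+s)(\dot z+qx)-2x\left[\dot q+q(x+s)-U\right].
\end{equation}

\subsection{Energy conditions}

For the anisotropic fluid the standard conditions read as follows, with $i=r,t$.\\
$\bullet$ Null (NEC): $\rho+p_i\ge0$.\\
$\bullet$ Weak (WEC): the NEC and $\rho\ge0$.\\
$\bullet$ Strong (SEC): the NEC and $\rho+p_r+2p_t\ge0$.\\
$\bullet$ Dominant (DEC): $\rho\ge|p_i|$.

Equations \eqref{fe} and \eqref{e2} give
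\begin{equation}\label{nec}
A\,r^2(\rho+p_r)=2(\dot z+qx).
\end{equation}
If $\chi$ is constant, as in the linear model or when $Q$ is constant, then for any connection \eqref{fe} yields $A\,r_0^2(\rho+p_r)=-2\chi\dot x$ at the throat. The NEC then requires $\chi A\le0$, so that the effective Newton constant, proportional to $A/\chi$, is not positive. We demand $A>0$ and $\chi>0$, and so $Q$ must vary.

\section{Wormhole solutions with $f(Q,T)=F(Q)+\eta T$}\label{sec3}

Let $F$ be smooth on $|Q|\le1/(8L)$ for some $L>0$, with
\begin{equation}\label{hypF}
F(0)=0,\qquad F'(0)=1,\qquad -2L\le F''<0 .
\end{equation}
Any smooth $F$ with $F(0)=0$, $F'(0)=1$ and $F''(0)<0$ satisfies this for large $L$. For $F=Q+\lambda Q^2$ with $\lambda<0$ we take $L=|\lambda|$.

We consider sources of the form
\begin{equation}\label{source}
E_t=-E_r=\frac{H(r)}{r^2},\qquad E_\theta=\frac{K(r)}{r^2},\qquad K=-\tfrac12rH'(r),
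\end{equation}
where $H$ is smooth on $[r_*,\infty)$ and
\begin{equation}\label{hypH}
H(r_*)=1,\qquad H>0,\qquad H'<0,\qquad\int_{r_*}^\infty H\,dr<\infty,\qquad S^2\equiv\sup_{r\ge r_*}K<\infty .
\end{equation}
Section~\ref{sec4} shows that the non-commutative fluids are of this form.

\begin{theorem}\label{thm1}
Assume \eqref{hypF}, \eqref{hypH} and
\begin{equation}\label{small}
160\,L\,(2+S)\le r_*^2 .
\end{equation}
Then \eqref{source} has a smooth solution for all $\sigma\in\mathbb R$ with the following properties.
\begin{enumerate}
\item[(a)] The only critical point of $r$ is a throat at $\sigma=0$, which flares out. Its radius is the unique root $r_0>r_*$ of $H(r)=h(r)\equiv\frac12r^2F(2/r^2)$.
\item[(b)] Everywhere $|f_Q-1|\le40L(2+S)/r^2\le1/4$.
\item[(c)] As $\sigma\to\pm\infty$, we have $r\to\infty$, $b\to2m_\pm$ and $\phi=\phi_\pm-m_\pm/r+o(1/r)$, with finite $\phi_\pm$ and $m_\pm>0$.
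\item[(d)] The metric is geodesically complete.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} We work in the region $\mathcal D$ of $(r,y,s)$ space where $r>r_*$ and $|Q|<1/(8L)$. Since $F-Q\chi=-\int_0^Q\tau F''(\tau)\,d\tau$ lies between $0$ and $LQ^2$, we have in $\mathcal D$
\begin{equation}\label{basic}
\tfrac34<\chi<\tfrac54,\qquad \chi+2QF''>\tfrac14,\qquad 0\le U\le\tfrac12Lr^2Q^2\le\tfrac18|y(y-2s)| .
\end{equation}
By \eqref{small}, $2/r^2<1/(8L)$ for $r\ge r_*$, so $h$ is defined there. Concavity of $F$ shows that $h<1$ and that $h$ increases to $1$. Hence $B=h-H$ increases strictly from a negative value to $1$ and has a unique zero $r_0>r_*$.

\textit{Step 1: the initial value problem.} Consider the system
\begin{equation}\label{ode}
\dot r=rx,\qquad\dot z=-qx,\qquad\dot q=K+U-q(x+s),\qquad\dot\phi=s,
\end{equation}
with $r=r_0$, $y=1$ and $s=\phi=0$ at $\sigma=0$. Because $Q$ is homogeneous of degree two in $(y,s)$, the Jacobian at fixed $r$ is
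\[
\frac{\partial(z,q)}{\partial(y,s)}=\chi\,(\chi+2QF'')>0 .
\]
So \eqref{ode} is a smooth system for $(r,y,s,\phi)$ over $\mathcal D$. Take its maximal solution in $\mathcal D$.

By \eqref{bianchi}, $\dot W=-2xK=\dot H$. At $\sigma=0$ we have $Q=2/r_0^2$, and so $W=\chi+U=h(r_0)=H(r_0)$. Therefore
\begin{equation}\label{constraint}
W=H
\end{equation}
along the solution. By \eqref{e1}--\eqref{e3}, all of \eqref{source} then holds.

\textit{Step 2: the signs of $s$ and $x$.} From \eqref{ode},
\begin{equation}\label{komar}
\frac{d}{d\sigma}\left(re^\phi q\right)=re^\phi(K+U)>0,
\end{equation}
so $q$ and $s$ have the sign of $\sigma$.

At $\sigma=0$ the equation $\dot z=0$ gives $\chi\dot x=F''\dot Q$, while \eqref{Q} gives $\dot Q=-2Q(\dot x+\dot s)$. Thus, at $\sigma=0$,
\begin{equation}\label{flare}
\dot s=\frac{K+U}{\chi}>0,\qquad\dot x=\frac{-2QF''}{\chi+2QF''}\,\dot s>0 .
\end{equation}
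This is the flare-out condition.

Next, concavity gives $F(2/r^2)\le F(Q)+\chi\,(2/r^2-Q)$, that is,
\begin{equation}\label{concave}
\chi+U\ge h(r).
\end{equation}
Combining this with \eqref{constraint}, we get
\begin{equation}\label{key}
\chi x^2+2qx\ge B(r).
\end{equation}
At a first zero of $x$ on either side of $\sigma=0$ we would have $r>r_0$ and hence $B>0$, contradicting \eqref{key}. So $x$ also has the sign of $\sigma$, and $r\ge r_0$.

\textit{Step 3: $0<y<12/5$.} For $\sigma>0$ we have $y<1$. If $y$ reached zero, then $U=0$ and $x=1$ there. This would give $W=-2q<0$, contradicting \eqref{constraint}.

For $\sigma<0$ we have $y>1$ and $s<0$. Then \eqref{basic} gives
\[
0<W=2\chi(y-s)-\chi y(y-2s)+U\le(y-2s)\left[2\chi-\left(\chi-\tfrac18\right)y\right].
\]
Hence $y<2\chi/(\chi-\frac18)<12/5$.

\textit{Step 4: a bound on $q$.} We know that $qx\ge0$, $qs=q^2/\chi\ge\frac45q^2$ and $|s|\le\frac43|q|$. Step 3 and \eqref{basic} give $U\le\frac{18}{25}+\frac45|q|$. On either side of the throat, therefore,
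\[
\frac{d|q|}{d|\sigma|}=K+U-qx-qs\le S^2+\tfrac{18}{25}-\tfrac45|q|\left(|q|-1\right).
\]
At $|q|=2+\frac32S$ the subtracted term is at least $\frac85+\frac95S^2$, so the right side is negative. Since $q(0)=0$, it follows that $|q|<2+\frac32S$.

\textit{Step 5: global existence.} Steps 3 and 4 give
\begin{equation}\label{Qbound}
|Q|\le\frac{2}{r^2}\cdot\frac{12}{5}\left(\frac{12}{5}+\frac{16}{3}+4S\right)<\frac{20(2+S)}{r^2}\le\frac{20(2+S)}{r_0^2}<\frac1{8L}.
\end{equation}
Moreover $y$ and $s$ are bounded, and $\ln r$ grows at most linearly in $|\sigma|$. On bounded intervals of $\sigma$ the solution thus stays in a compact subset of $\mathcal D$, so it exists for all $\sigma$. This proves (a). Part (b) follows from $|\chi-1|\le2L|Q|$.

\textit{Step 6: the two ends.} For $|\sigma|\ge1$, $B$ is bounded below by a positive constant. As $x$ and $q$ are bounded, \eqref{key} gives $|x|\ge c>0$ there. Hence $r\to\infty$ at both ends, and $r$ is a coordinate on each. From \eqref{ode},
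\[
\frac{d(r|q|)}{dr}=\frac{K+U-qs}{|x|}\le\frac{K+U}{c}.
\]
Here $U=O(r^{-2})$ by \eqref{basic} and \eqref{Qbound}. Also $K$ is integrable, as one sees from \eqref{hypH} by integrating by parts. So $r|q|$ is bounded.

It follows that $d\phi/dr=s/(rx)=O(r^{-2})$, and $\phi$ has finite limits $\phi_\pm$. By \eqref{komar}, $re^\phi|q|$ increases with $|\sigma|$, so $r|q|$ tends to limits $m_\pm>0$. Equation \eqref{constraint} reads
\[
b=r(1-x^2)=\frac{r\,(H+2qx-U)}{\chi}.
\]
Now $rH\to0$, because $H$ is decreasing and integrable. Thus $x\to\pm1$, $b\to2m_\pm$ and $r^2d\phi/dr\to m_\pm$, which proves (c).

Finally, along a geodesic the norm of the tangent and the Killing energy are constant. Since $\phi$ is bounded, both the rate of change of $t$ and the spatial speed are bounded. The spatial metric is complete because $r\ge r_0$. So every geodesic extends to all values of its affine parameter, which proves (d).\eop

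Equation \eqref{flare} shows the mechanism. In GR, $F''=0$ and the same initial data give a cylinder of constant radius $r_*$, the near-horizon geometry of an extremal black hole. Any negative $F''$ makes the cylinder flare out, and \eqref{key} prevents it from closing again.

\section{Wormhole solutions with $f(Q,T)=Q+\lambda Q^2+\eta T$}\label{sec4}

We now take $F=Q+\lambda Q^2$, for which $h=1+2\lambda/r^2$. The two densities are
\begin{equation}\label{dens}
\rho_G=\frac{M\,e^{-r^2/4\Theta}}{(4\pi\Theta)^{3/2}},\qquad\rho_L=\frac{M\sqrt\Theta}{\pi^2(r^2+\Theta)^2}.
\end{equation}
We adopt the equation of state $p_r=-\rho$ of the non-commutative black hole \cite{NSS}. For $-8\pi<\eta<4\pi$, define
\begin{equation}\label{eps}
\gamma=8\pi-2\eta>0,\qquad\nu=\frac{5\eta}{6A}<\frac13,\qquad\varepsilon(r)=\gamma\int_0^\infty\rho\left(re^{-\nu\tau}\right)e^{-\tau}\,d\tau,\qquad u=-r\varepsilon' .
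\end{equation}
The function $\varepsilon$ is smooth, positive and strictly decreasing. An integration by parts gives
\begin{equation}\label{epsode}
\varepsilon-\nu u=\gamma\rho .
\end{equation}
The pressures are
\begin{equation}\label{press}
p_r=-\rho,\qquad p_t=-\rho+\frac{u}{2A}.
\end{equation}
With these, $\rho+\bar p=u/(3A)$, and the $tt$ component of the right side of \eqref{fe} is $\gamma\rho+\frac52\eta(\rho+\bar p)=\varepsilon$. The radial and tangential components are $-\varepsilon$ and $u/2-\varepsilon$. So \eqref{fe} is exactly \eqref{source}, with
\begin{equation}\label{HK}
H=r^2\varepsilon,\qquad K=H\left(\frac{u}{2\varepsilon}-1\right).
\end{equation}

Let us check \eqref{hypH}. Both densities have total mass $M$, and so
\[
\int_0^\infty H\,dr=\frac{\gamma M}{4\pi(1-3\nu)}<\infty .
\]
For both, $r^2\rho$ is a log-concave function of $\ln r$. The integrand defining $H$ is then jointly log-concave in $(\ln r,\tau)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\ln H$ is concave in $\ln r$. In particular $H$ tends to zero at infinity, as it does at $r=0$.

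By scaling, $\max H=M/(\mu\sqrt\Theta)$, where the number $\mu=\mu(\eta)$ depends only on $\eta$ and the choice of distribution. If $M>\mu\sqrt\Theta$, let $r_*$ be the largest root of $H=1$. Log-concavity then gives $H'<0$ on $[r_*,\infty)$. It remains to bound $S$, which we do in the two subsections below. The outcome is our main result.

\begin{theorem}\label{thm2}
Let $\lambda<0$ and $-8\pi<\eta<4\pi$, and let $\rho$ be either density in \eqref{dens}, with $M>\mu(\eta)\sqrt\Theta$. Suppose that
\begin{equation}\label{cond}
160\,|\lambda|\,(2+S)\le r_*^2 .
\end{equation}
Then \eqref{fe} and \eqref{ce} have a wormhole solution with density $\rho$, pressures \eqref{press} and properties (a)--(d) of Theorem~\ref{thm1}. The NEC and the WEC hold everywhere. If $\eta\le0$, the SEC holds everywhere, and for $\rho_L$ so does the DEC.

For fixed $\eta$ and $\Theta$, condition \eqref{cond} holds for all sufficiently small $|\lambda|$ at fixed $M$, and for all sufficiently large $M$ at fixed $\lambda$.
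\end{theorem}

\noindent\textit{Proof.} Once $S$ is known to be finite, existence follows from Theorem~\ref{thm1}. The NEC and WEC follow from $\rho>0$, $\rho+p_r=0$ and $\rho+p_t=u/(2A)>0$. Next, \eqref{epsode} and \eqref{press} give
\begin{equation}\label{secdec}
\gamma p_t=\frac{8\pi-\eta/3}{2A}\,u-\varepsilon,\qquad\gamma(\rho-p_t)=2\varepsilon-\frac{8\pi+4\eta/3}{2A}\,u .
\end{equation}
On the wormhole $K>0$, so $u>2\varepsilon$. For $\eta\le0$ we have $8\pi-\eta/3\ge A$, and hence $\rho+p_r+2p_t=2p_t>0$. This is the SEC.

The numbers $r_*$ and $S$ do not depend on $\lambda$, and $r_*\to\infty$ as $M\to\infty$ because $H\propto M$. So the last assertion follows if $S$ is finite and $S=O(r_*)$ for large $M$. This bound and the DEC are established next.

\subsection{Gaussian distribution}

If $\nu>0$, then \eqref{epsode} gives $u<\varepsilon/\nu$. Since $H\le1$ on $[r_*,\infty)$, \eqref{HK} yields $S^2\le1/(2\nu)$.

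If $\nu\le0$, put $\zeta_0=r^2/(4\Theta)$. For $\nu=0$ we have $u/\varepsilon=2\zeta_0$. For $\nu<0$, change variable in \eqref{eps} to $\zeta=\zeta_0e^{2|\nu|\tau}$. Then $u/\varepsilon$ is the mean of $2\zeta$ over $[\zeta_0,\infty)$ with the weight $\zeta^{-1-1/(2|\nu|)}e^{-\zeta}$. Removing the decreasing power from the weight raises this mean, so $u/\varepsilon\le2(\zeta_0+1)$. In both cases
\[
K\le\frac{r^2H}{4\Theta}.
\]
The function $r^4\rho_G$ decreases for $r^2\ge8\Theta$. By \eqref{eps}, so does $r^2H=r^4\varepsilon$. Hence $S$ is finite, and $S^2\le r_*^2/(4\Theta)$ once $r_*^2\ge8\Theta$.

At $\eta=0$ the formulas are elementary:
\begin{equation}
H=\frac{Mr^2e^{-r^2/4\Theta}}{\sqrt\pi\,\Theta^{3/2}},\qquad\mu(0)=\frac{e\sqrt\pi}{4},\qquad p_t=\left(\frac{r^2}{4\Theta}-1\right)\rho_G .
\end{equation}
Here the DEC fails for $r^2>8\Theta$, just as it does for the same fluid around a non-commutative black hole.

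\subsection{Lorentzian distribution}

Since $-r\rho_L'<4\rho_L$, Eq.~\eqref{eps} gives $u<4\varepsilon$. Hence $K<H$ and $S\le1$, and \eqref{cond} follows from
\begin{equation}
r_*^2\ge480\,|\lambda| .
\end{equation}
For $\eta\le0$ we have $8\pi+4\eta/3\le A$, so \eqref{secdec} gives $0<p_t<\rho$. Together with $|p_r|=\rho$, this is the DEC. The proof of Theorem~\ref{thm2} is complete.\eop

At $\eta=0$,
\begin{equation}
H=\frac{8M\sqrt\Theta\,r^2}{\pi(r^2+\Theta)^2},\qquad\mu(0)=\frac\pi2,\qquad p_t=\frac{r^2-\Theta}{r^2+\Theta}\,\rho_L .
\end{equation}
For example, take $\Theta=2$, $\lambda=-0.01$ and $M\ge3$. Then $H>1$ at $r^2=4.8$, so $r_*^2>480|\lambda|$, and there is a wormhole satisfying all four energy conditions.

Letting $\Theta\to0$ with $M\sqrt\Theta$ fixed gives $H=\mathcal Q^2/r^2$. This is the source due to a radial Maxwell field of charge $\mathcal Q$, and it satisfies \eqref{hypH} with $r_*=|\mathcal Q|$ and $S=1$. Thus, for $\lambda<0$, the theory $f=Q+\lambda Q^2$ has an \emph{electrovacuum} wormhole for every charge with $\mathcal Q^2\ge480|\lambda|$. Its throat radius is given by $r_0^2=\mathcal Q^2+2|\lambda|$.

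We add a remark on conventions. Existence, the NEC and the WEC used only $A>0$, $\gamma>0$ and $\nu<1/3$. If the trace is defined as $T=-\rho+3\bar p$, the last term of \eqref{fe} becomes $-\frac\eta2(\rho-\bar p)g_{\mu\nu}$. Then $\gamma=8\pi+2\eta$ and $\nu=-\eta/(6A)$, and those conclusions hold for all $\eta>-4\pi$.

\subsection{Necessity of the hypotheses}

We now allow an arbitrary density and arbitrary pressures, keeping the connection of Sec.~\ref{sec2}.

\begin{theorem}\label{thm3}
Let $F=Q+\lambda Q^2$ and $\eta>-8\pi$. Suppose that a smooth solution has $f_Q>0$ and $\rho+p_r\ge0$ everywhere, and that $r\to\infty$, $x\to\pm1$ and $s\to0$ as $\sigma\to\pm\infty$. Then $\phi$ is not constant, and $\lambda<0$.
\end{theorem}

\noindent\textit{Proof.} The boundary conditions give $z\to2$ as $\sigma\to-\infty$ and $z\to0$ as $\sigma\to+\infty$. By \eqref{nec}, $\dot z\ge-qx$. If $\phi$ were constant, $z$ would be non-decreasing, which is impossible. If $\lambda=0$, the inequality says that $xe^{-\phi}$ is non-increasing. This is also impossible, since $x$ passes from negative to positive values.

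Suppose that $\lambda>0$, and put $k=4\lambda/r^2$, so that $\chi=1+ky(y-2s)$. Wherever $z>1$ we have $y>0$, and
\[
\frac{\dot z}{z}\ge-\frac{xs}{y}=-\frac x2+\frac{x(z-y)}{2ky^3}.
\]
Define
\[
w(r)=r^{-1/2}e^{-r^2/16\lambda},\qquad J=w(r)\left(1-\frac1z\right)-\int_r^\infty\frac{w(\tau)}{2\tau}\,d\tau .
\]
Since $\dot w=-\frac12xw\,(1+1/k)$, we find, wherever $z>1$,
\[
\dot J=\frac wz\left[\frac{\dot z}z+\frac x2-\frac{x(z-1)}{2k}\right]\ge\frac{w\,x^2}{2kzy^3}\left[z(1+y+y^2)-y(1+y)\right]\ge0 .
\]
The integral in $J$ is $o(w)$ as $r\to\infty$. So $J>0$ and $z>1$ for all sufficiently negative $\sigma$. From then on $J$ stays positive as long as $z>1$. But $J<0$ at any point where $z=1$. Hence $z>1$ for all $\sigma$, contradicting $z\to0$.\eop

The mass threshold is also sharp at $\eta=0$, in the following sense. Let $\lambda<0$, so that \eqref{concave} holds for all $Q$. At any throat, the NEC and \eqref{e1} give
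\begin{equation}
8\pi r^2\rho\ge W=\chi+U\ge1-\frac{2|\lambda|}{r^2}.
\end{equation}
The solutions of Theorem~\ref{thm2} therefore have the largest throat that their density allows, whatever the pressures. If instead $M<\mu(0)\sqrt\Theta$, any throat obeying the NEC has
\[
r^2\le\frac{2|\lambda|}{1-M/(\mu(0)\sqrt\Theta)},
\]
which shrinks to zero with $\lambda$.

\section{Gravitational lensing}\label{sec5}

Consider a light ray arriving from $\sigma=+\infty$, with impact parameter $\xi$, in a solution of Theorem~\ref{thm1}. Its equatorial orbit obeys
\begin{equation}
\left(\frac{d\sigma}{d\Phi}\right)^2=\frac{D^2}{\xi^2}-1,\qquad D=r\,e^{\phi_+-\phi}.
\end{equation}
Circular orbits lie at the zeros of $\dot D/D=x-s$, and the throat is one of them. There $-2QF''\le8L/r_0^2\le1/40$, so \eqref{basic} and \eqref{flare} give $\dot x<\dot s$. Hence $D$ has a strict local maximum at the throat, which is a \emph{stable} light ring.

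Since $D\to\infty$ at both ends, $D$ attains a minimum $D_\pm<D(0)$ on each side. These minima are unstable photon spheres. Rays with $\xi<\min(D_+,D_-)$ cross the wormhole. A ray with $\xi>D_+$ cannot pass the largest root $\sigma_c$ of $D=\xi$, and its deflection angle is
\begin{equation}
\alpha(\xi)=2\int_{\sigma_c}^\infty\frac{d\sigma}{\sqrt{D^2/\xi^2-1}}-\pi .
\end{equation}
As $\xi$ decreases to $D_+$, $\sigma_c$ tends to the outermost point $\sigma_+>0$ where $D=D_+$. Near that point $D^2/D_+^2-1=O\big((\sigma-\sigma_+)^2\big)$, so Fatou's lemma gives $\alpha\to\infty$. The deflection angle thus diverges strictly outside the throat, as it does outside the horizon of a black hole. In the constant-redshift solutions of \cite{THS}, by contrast, it diverges at the throat itself.

\section{Conclusions}\label{sec6}

We have proved that $f(Q,T)=Q+\lambda Q^2+\eta T$ admits smooth, complete, asymptotically flat wormholes supported by Gaussian or Lorentzian matter that obeys the null and weak energy conditions everywhere. For the Lorentzian distribution with $\eta\le0$, all four conditions hold. The connection is regular and solves its field equation, both masses are positive, and $f_Q$ approaches one uniformly as $\lambda\to0^-$. This replaces the numerical, NEC-violating solutions of \cite{THS} by an existence theorem without exotic matter. It also removes the reversed coupling or singular Lagrangian needed for the non-exotic solutions of \cite{BHL,BTIM,ABCD}. For our connection, a negative $\lambda$ and a varying redshift function are both necessary.

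Several questions remain open. The constant in \eqref{small} is sufficient but has not been optimized. Theorem~\ref{thm3} does not cover the other spherically symmetric connections of \cite{DFHK}. Our connection is not symmetric under $\sigma\to-\sigma$, so the two masses need not be equal. Finally, we make no claim about stability. A positive $f_Q$ fixes the sign of the gravitational coupling, but the additional modes of $f(Q)$ gravity are known to be problematic on cosmological backgrounds \cite{Gomes}. Their behavior on these wormholes requires a separate study.

\begin{thebibliography}{99}
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
\bibitem{KKK} P. Kanti, B. Kleihaus and J. Kunz, Phys. Rev. Lett. \textbf{107}, 271101 (2011).
\bibitem{BHK} J. Beltr\'an Jim\'enez, L. Heisenberg and T. Koivisto, Phys. Rev. D \textbf{98}, 044048 (2018).
\bibitem{Xu} Y. Xu, G. Li, T. Harko and S.-D. Liang, \textit{$f(Q,T)$ gravity}, arXiv:1908.04760.
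\bibitem{Loo} T.-H. Loo, R. Solanki, A. De and P. K. Sahoo, \textit{$f(Q,T)$ gravity, its covariant formulation, energy conservation and phase-space analysis}, arXiv:2303.02661.
\bibitem{DFHK} F. D'Ambrosio, S. D. B. Fell, L. Heisenberg and S. Kuhn, \textit{Black holes in $f(Q)$ gravity}, arXiv:2109.03174.
\bibitem{DTPC} N. Dimakis, P. A. Terzis, A. Paliathanasis and T. Christodoulakis, \textit{Static, spherically symmetric solutions in $f(Q)$-gravity and in nonmetricity scalar-tensor theory}, arXiv:2410.04513; see Eqs. (36) and (49).
\bibitem{NSS} P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B \textbf{632}, 547 (2006).
\bibitem{NM} K. Nozari and S. H. Mehdipour, Class. Quantum Grav. \textbf{25}, 175015 (2008).
\bibitem{THS} M. Tayde, Z. Hassan and P. K. Sahoo, \textit{Existence of wormhole solutions in $f(Q,T)$ gravity under non-commutative geometries}, arXiv:2307.10963.
\bibitem{Conf} \textit{Conformally symmetric wormhole solutions supported by non-commutative geometries in the context of $f(Q,T)$ gravity}, arXiv:2311.11661.
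\bibitem{Batic} D. Batic, D. Dutykh and M. E. Sukaiti, \textit{Noncommutative geometry-inspired wormholes supported by quasi-de Sitter and Chaplygin-like equations of state}, arXiv:2603.26257.
\bibitem{BPTR} A. Banerjee, A. Pradhan, T. Tangphati and F. Rahaman, \textit{Wormhole geometries in $f(Q)$ gravity and the energy conditions}, arXiv:2109.15105.
\bibitem{BHL} C. G. B\"ohmer, T. Harko and F. S. N. Lobo, Phys. Rev. D \textbf{85}, 044033 (2012), arXiv:1110.5756.
\bibitem{BTIM} A. Banerjee, T. Tangphati, S. Islam and S. Mukhtar, \textit{Traversable wormholes in $f(T,\tau)$ gravity: a complete classification of the non-exotic sector}, arXiv:2608.24108.
\bibitem{ABCD} I. Ayuso, M. Bouhmadi-L\'opez, C.-Y. Chen and K. Dialektopoulos, \textit{New traversable wormholes without invoking exotic matter in $f(Q)$ from the freedom of different connections}, arXiv:2611.21658.
\bibitem{MMP} J. Maldacena, A. Milekhin and F. Popov, \textit{Traversable wormholes in four dimensions}, arXiv:1807.04726.
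\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{Gomes} D. Aguiar Gomes, J. Beltr\'an Jim\'enez, A. Jim\'enez Cano and T. S. Koivisto, Phys. Rev. Lett. \textbf{132}, 141401 (2024).
\end{thebibliography}

\end{document}
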